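# A short proof that ultragraph C\*-algebras are groupoid C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marrero and Muhly presented the C\*-algebra of an ultragraph without sinks both by an inverse semigroup and by a groupoid. We give a short, self-contained proof of their theorem that also allows sinks. It rests on one induction on path length and one Cauchy–Schwarz estimate. It needs no uniqueness theorem, no classification of filters, and no representation theory of groupoids.

## 1. Introduction

To an ultragraph $\mathcal G$, Tomforde [T] associated a C\*-algebra $C^*(\mathcal G)$. Following Paterson's treatment of graphs [P2], Marrero and Muhly [MM] associated to $\mathcal G$ an inverse semigroup $S$, a quotient $C_0^*(S)$ of its C\*-algebra, and a groupoid $\mathfrak G$. The groupoid is the reduction of the universal groupoid of $S$ to the closure of the set of infinite paths. Their main theorem [MM, Theorem 22] states that if $\mathcal G$ has no sinks, then
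$$C^*(\mathcal G)\cong C_0^*(S)\cong C^*(\mathfrak G).$$

**Known proofs.**

- The proof in [MM] lists the semicharacters of the idempotents of $S$, describes their topology, and computes the germs and the closure of the infinite paths. Injectivity then comes from Tomforde's gauge-invariant uniqueness theorem [T, Theorem 6.8], which in turn uses approximation by graph algebras and desingularization.
- De Castro, Gonçalves and van Wyk [CGW] observed that the list of points in [MM] omits non-principal filters. They obtained a groupoid model for every ultragraph, with sinks allowed. They use the tight spectra and groupoids of labelled spaces [BCM1, BCM3], which build on Exel's tight representations [E]. See [CK] for a further generalization.
- One can also realize $C^*(\mathcal G)$ as a topological graph algebra [KMST] and apply Yeend's groupoid model [Y]. Under an additional hypothesis on $\mathcal G$, there is a proof through partial crossed products [TG].

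**What is new.** The contribution is the proof, which occupies Section 3. It never identifies the points added in taking the closure. We show that the canonical map $\Psi:C^*(\mathcal G)\to C^*(\mathfrak G)$ is isometric in two steps.

1. On the diagonal, we remove the first edge and use induction, evaluating functions only at actual paths (Lemma 3).
2. The inequality $\|\sum a_j\|^2\le\|\sum|a_j|\|\,\|\sum|a_j^*|\|$ reduces the general case to the diagonal (Lemma 4).

These two lemmas replace both the analysis of filters and the general theorems imported by the proofs above. Beyond the constructions of the objects in the statement, we use only elementary C\*-algebra theory and the Stone–Weierstrass theorem.

Section 4 is not needed for the proof. It recovers the explicit description of $\mathfrak G$ and compares it with the one in [MM]. In particular, it shows that the unit space must be read as the closure, and not as the incomplete list.

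**Credit.** The decomposition in Lemma 2 is the free group grading familiar from [EL] and [MS]. Counterparts of Lemma 3 are known through computations of the spectrum of the diagonal [W, BCM2], and its base case is a standard argument with atoms (compare [CGW, §2.2]). Lemma 4 is a form of the Schur test. For $I$-norm bounds on general étale groupoids, see [CZ, BKM].

## 2. Definitions and statement

### The ultragraph algebra

An *ultragraph* $\mathcal G$ consists of countable sets $G^0$ of vertices and $\mathcal G^1$ of edges. Each edge $e$ has a source $s(e)\in G^0$ and a nonempty range $r(e)\subseteq G^0$. Let $\mathcal G^0$ be the smallest family of sets that contains $\emptyset$, the singletons and the sets $r(e)$, and is closed under $\cup$ and $\cap$. A vertex $v$ is a *sink* if $s^{-1}(v)$ is empty, and *regular* if $s^{-1}(v)$ is finite and nonempty. In subscripts we write $v$ for $\{v\}$.

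The algebra $C^*(\mathcal G)$ is the universal C\*-algebra generated by projections $p_A$ ($A\in\mathcal G^0$) and partial isometries $s_e$ ($e\in\mathcal G^1$) subject to
$$p_\emptyset=0,\qquad p_Ap_B=p_{A\cap B},\qquad s_e^*s_f=\delta_{e,f}\,p_{r(e)},\qquad p_{s(e)}s_e=s_e, \tag{1}$$
$$p_{A\cup B}=p_A+p_B-p_{A\cap B},\qquad p_v=\sum_{s(e)=v}s_es_e^*\quad(v\text{ regular}). \tag{2}$$

### The inverse semigroup

A *path* is a finite or infinite word $e_1e_2\cdots$ of edges with $s(e_{i+1})\in r(e_i)$. Its source is $s(e_1)$. The range of a finite path is the range of its last edge. We allow the empty path $\varepsilon$, with $r(\varepsilon)=G^0$.

Let $\mathfrak p^\infty$ be the set of infinite paths. Let $W$ consist of $\mathfrak p^\infty$ and the words $\alpha v$, where $\alpha$ is a finite path and $v\in r(\alpha)$. The source of $\alpha v$ is $s(\alpha)$, or $v$ if $\alpha=\varepsilon$.

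For finite paths $\alpha,\beta$ and $A\in\mathcal G^0$ with $A\subseteq r(\alpha)\cap r(\beta)$, let $(\alpha,A,\beta)$ denote the partial bijection
$$\beta y\longmapsto\alpha y\qquad(y\in W,\ s(y)\in A)$$
of $W$. If $A=\emptyset$, this is the empty map $0$. Otherwise the map determines the triple, because the shortest words in its domain are the $\beta v$ with $v\in A$. Its inverse is $(\alpha,A,\beta)^*=(\beta,A,\alpha)$. Composition gives
$$(\alpha,A,\beta)(\kappa,B,\lambda)=
\begin{cases}
(\alpha,A\cap B,\lambda)&\text{if }\kappa=\beta,\\
(\alpha\mu,B,\lambda)&\text{if }\kappa=\beta\mu,\ \mu\ne\varepsilon,\ s(\mu)\in A,\\
(\alpha,A,\lambda\mu)&\text{if }\beta=\kappa\mu,\ \mu\ne\varepsilon,\ s(\mu)\in B,\\
0&\text{otherwise.}
\end{cases}\tag{3}$$
So these maps form an inverse semigroup $S$. In [MM] the triple is written as the pair of ultrapaths $((\alpha,A),(\beta,A))$.

The set $E$ of idempotents consists of the triples $(\alpha,A,\alpha)$, including $0$. Put $q_A=(\varepsilon,A,\varepsilon)$. For $\alpha\neq\varepsilon$ put $t_\alpha=(\alpha,r(\alpha),\varepsilon)$ and $q_\alpha=t_\alpha t_\alpha^*$. The algebra $C_0^*(S)$ is the universal C\*-algebra for $*$-representations $\pi$ of $S$ such that
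$$\pi(0)=0,\quad \pi(q_{A\cup B})=\pi(q_A)+\pi(q_B)-\pi(q_{A\cap B}),\quad \pi(q_v)=\sum_{s(e)=v}\pi(q_e)\quad(v\text{ regular}). \tag{4}$$

### The groupoid

We recall Paterson's construction [P1, §4.3], written with left actions. The space $\widehat E$ of nonzero multiplicative maps $\chi:E\to\{0,1\}$ is locally compact Hausdorff under pointwise convergence. Each $t\in S$ acts by $(t\chi)(q)=\chi(t^*qt)$. This is a homeomorphism between the compact open sets $\{\chi:\chi(t^*t)=1\}$ and $\{\chi:\chi(tt^*)=1\}$.

Let $\Omega\subseteq W$ consist of the infinite paths and the words $\alpha v$ with $v$ a sink. Thus $\Omega=\mathfrak p^\infty$ if there are no sinks. Every finite path can be continued to an element of $\Omega$, and every vertex is the source of one. For $x\in\Omega$, define $\chi_x\in\widehat E$ by setting $\chi_x(q)=1$ exactly when $x$ is in the domain of $q$. Put
$$X=\overline{\{\chi_x:x\in\Omega\}}\subseteq\widehat E .$$
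Since $t\chi_x=\chi_{tx}$, the set $X$ is invariant. Every $\chi\in X$ satisfies $\chi(0)=0$.

The groupoid $\mathfrak G$ is the reduction of the universal groupoid to $X$. Its elements are the germs $[t,\chi]$ with $\chi\in X$ and $\chi(t^*t)=1$. Here $[t,\chi]=[u,\chi]$ means that $tq=uq$ for some $q\in E$ with $\chi(q)=1$. The product is $[t,u\chi][u,\chi]=[tu,\chi]$, and the unit $[q,\chi]$ is identified with $\chi$.

The topology makes $\chi\mapsto[t,\chi]$ a homeomorphism onto a compact open set $Z_t$. This set is a *bisection*: the source and range maps are injective on it. We have $Z_tZ_u=Z_{tu}$, $Z_t^{-1}=Z_{t^*}$ and $Z_0=\emptyset$. Write $1_t$ for the indicator function of $Z_t$.

Lemma 2 will show that $\mathfrak G$ is Hausdorff. The convolution algebra $C_c(\mathfrak G)$ is a normed $*$-algebra under
$$\|f\|_I=\sup_{\chi\in X}\ \max\Big\{\sum_{\gamma^{-1}\gamma=\chi}|f(\gamma)|,\ \sum_{\gamma\gamma^{-1}=\chi}|f(\gamma)|\Big\}.$$
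By definition, $C^*(\mathfrak G)$ is its completion in the norm $\sup_\rho\|\rho(f)\|$, where $\rho$ ranges over the $I$-norm contractive $*$-representations.

> **Theorem.** For every ultragraph $\mathcal G$ there are isomorphisms
> $$C^*(\mathcal G)\cong C_0^*(S)\cong C^*(\mathfrak G)$$
> under which $s_\alpha p_As_\beta^*$, the image of $t=(\alpha,A,\beta)$, and $1_t$ correspond.

Here $s_{e_1\cdots e_n}=s_{e_1}\cdots s_{e_n}$, and $s_\varepsilon=1$ in the unitization.

## 3. The proof

For $t=(\alpha,A,\beta)$, write $w_t=s_\alpha p_As_\beta^*\in C^*(\mathcal G)$.

**Lemma 1.** *The map $t\mapsto w_t$ induces an isomorphism $C_0^*(S)\to C^*(\mathcal G)$.*

*Proof.* By (1), $p_As_e$ equals $s_e$ if $s(e)\in A$, and $0$ otherwise. Hence $s_\beta^*s_\beta=p_{r(\beta)}$ for $\beta\ne\varepsilon$, and $s_\beta^*s_\kappa=0$ if neither path is a prefix of the other. In the four cases of (3), $p_As_\beta^*s_\kappa p_B$ is therefore $p_{A\cap B}$, $s_\mu p_B$, $p_As_\mu^*$ and $0$. So $w$ is a $*$-representation of $S$, and it satisfies (4) by (2).

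Conversely, the elements $q_A$ and $t_e$ satisfy (1) in $S$, and their images in $C_0^*(S)$ satisfy (2) by (4). They generate $S$, since $(\alpha,A,\beta)=t_\alpha q_At_\beta^*$ and $t_{e_1\cdots e_n}=t_{e_1}\cdots t_{e_n}$, with factors $t_\varepsilon$ omitted. The two universal properties thus give mutually inverse homomorphisms. ∎

Define the *type* of a nonzero $(\alpha,A,\beta)$ to be the pair obtained from $(\alpha,\beta)$ by deleting the longest common suffix. All elements of a given type $(\alpha,\beta)$ are restrictions of the single injection $\beta y\mapsto\alpha y$. Consequently
$$t^*u\in E\quad\text{and}\quad tu^*\in E\qquad\text{if $t$ and $u$ have the same type.}\tag{5}$$
For a type $g$, let $U_g$ be the union of the sets $Z_t$ with $t$ of type $g$.

**Lemma 2.** *The sets $U_g$ partition $\mathfrak G$ into open bisections. The groupoid $\mathfrak G$ is Hausdorff, and the span of the $1_t$ is $I$-norm dense in $C_c(\mathfrak G)$.*

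*Proof.* Suppose $[t,\chi]=[u,\chi]$. Then $tq=uq\neq0$ for some $q\in E$. By (3), a nonzero product $tq$ has the type of $t$. So $t$ and $u$ have the same type, and the $U_g$ are disjoint. By (5), both $U_g^{-1}U_g$ and $U_gU_g^{-1}$ lie in $X$, so $U_g$ is a bisection. Thus $\mathfrak G$ is a topological disjoint union of copies of open subsets of $X$, and is Hausdorff.

For $t,u$ of type $g$ we have $Z_t\cap Z_u=Z_{tu^*u}$. So the $1_t$ of type $g$ span a $*$-algebra under pointwise operations, and this algebra vanishes nowhere on $U_g$. It also separates points. Indeed, distinct points $[t,\chi],[u,\chi']$ of $U_g$ have $\chi\ne\chi'$, say $\chi(q)=1$ and $\chi'(q)=0$, and then $1_{tq}$ separates them. By Stone–Weierstrass, the algebra is uniformly dense in $C_0(U_g)$.

On a bisection the uniform norm equals the $I$-norm. Since a compact set meets only finitely many $U_g$, the density follows. ∎

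The map $t\mapsto1_t$ is a $*$-representation of $S$. For this representation, the relations (4) are identities between continuous functions on $X$. At $\chi_x$ they say that inclusion–exclusion holds at the vertex $s(x)$, and that $x$ has the regular source $v$ exactly when it begins with one of the edges from $v$. So they hold on a dense set, and hence everywhere. Lemma 1 now gives a $*$-homomorphism
$$\Psi:C^*(\mathcal G)\to C^*(\mathfrak G),\qquad \Psi(w_t)=1_t .$$

Let $L=\operatorname{span}\{w_t:t\in S\}$, a dense $*$-subalgebra of $C^*(\mathcal G)$. Let $D=\operatorname{span}\{w_q:q\in E\}$, a commutative $*$-subalgebra that $\Psi$ maps into $C_c(X)$.

**Lemma 3.** *The restriction $\Psi|_D$ extends to an isometric $*$-homomorphism $\psi:\overline D\to C_0(X)$.*

*Proof.* Finitely many commuting projections generate a finite-dimensional C\*-algebra, so $D$ is a union of such algebras. It therefore suffices to prove that $\Psi$ is injective on $D$. Let $D_n$ be the span of the $w_{(\alpha,A,\alpha)}$ with $|\alpha|\le n$. It is a subalgebra by (3). We prove injectivity on $D_n$ by induction.

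*The case $n=0$.* For $b=\sum_{i=1}^kc_ip_{A_i}$ and $v\in G^0$, put $h_b(v)=\sum_{i:\,v\in A_i}c_i$. Then
$$\Psi(b)(\chi_x)=h_b(s(x))\qquad(x\in\Omega).$$
Every vertex is some $s(x)$, so $\Psi(b)$ determines $h_b$. It remains to show that
$$h_b=0\ \Longrightarrow\ b=0.\tag{6}$$
For nonempty $J\subseteq\{1,\dots,k\}$, put $B_J=\bigcap_{i\in J}A_i$ and $C_J=\bigcup_{i\notin J}A_i$. By (1) and (2),
$$P_J:=\prod_{i\in J}p_{A_i}\prod_{i\notin J}(1-p_{A_i})=p_{B_J}(1-p_{C_J}),\qquad b=\sum_J\Big(\sum_{i\in J}c_i\Big)P_J .$$
If $B_J\subseteq C_J$, then $P_J=0$. Otherwise the coefficient of $P_J$ is $h_b(v)$ for any $v\in B_J\setminus C_J$. This proves (6).

*The inductive step.* Let $n\ge1$ and let $a\in D_n$ satisfy $\Psi(a)=0$. Grouping terms by their first edge, write
$$a=b+\sum_{e\in F}s_ea_es_e^*,\qquad b\in D_0,\quad a_e\in D_{n-1},\quad F\subseteq\mathcal G^1\text{ finite}.$$
Suppose $v$ is a sink or emits an edge outside $F$. Then some $x\in\Omega$ has source $v$ and does not begin with an edge of $F$. Evaluating $\Psi(a)$ at $\chi_x$ gives $h_b(v)=0$.

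Thus $h_b$ is supported on $\{v:\emptyset\neq s^{-1}(v)\subseteq F\}$, which is a finite set of regular vertices. By (6) and then (2),
$$b=\sum_vh_b(v)\,p_v=\sum_{e\in F}h_b(s(e))\,s_es_e^* .$$
Hence $a=\sum_{e\in F}s_ea_e's_e^*$, where $a_e'=p_{r(e)}a_e+h_b(s(e))p_{r(e)}\in D_{n-1}$. But $a_e'=s_e^*as_e$ lies in $\ker\Psi$. By induction every $a_e'$ is $0$, so $a=0$. ∎

**Lemma 4.** *For every $a\in L$ we have $\|a\|\le\|\Psi(a)\|_I$.*

*Proof.* Write $a$ as a finite sum $\sum_ga_g$, where $a_g$ is a linear combination of elements $w_t$ with $t$ of type $g$. Represent $C^*(\mathcal G)$ faithfully on a Hilbert space and take polar decompositions $a_g=V_g|a_g|$. Then $a=RC$, where $R$ is the row with entries $V_g|a_g|^{1/2}$ and $C$ is the column with entries $|a_g|^{1/2}$. Since $V_g|a_g|V_g^*=|a_g^*|$,
$$\|a\|^2\le\|RR^*\|\,\|C^*C\|=\Big\|\sum_g|a_g^*|\Big\|\ \Big\|\sum_g|a_g|\Big\| .\tag{7}$$
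By (5), $a_g^*a_g$ and $a_ga_g^*$ lie in $D$. So both sums on the right lie in $\overline D$, where Lemma 3 applies.

Put $f=\Psi(a)$ and $f_g=\Psi(a_g)$. By Lemma 2, $f_g$ is the restriction of $f$ to the bisection $U_g$. Thus the sum
$$\psi(a_g^*a_g)(\chi)=\sum_{\gamma^{-1}\gamma=\chi}|f_g(\gamma)|^2$$
has at most one nonzero term. Taking square roots and adding over $g$ gives
$$\psi\Big(\sum_g|a_g|\Big)(\chi)=\sum_{\gamma^{-1}\gamma=\chi}|f(\gamma)|\le\|f\|_I .$$
As $\psi$ is isometric, the second factor in (7) is at most $\|f\|_I$. The same argument applied to $a^*$ bounds the first factor. ∎

**Proof of the Theorem.** The first isomorphism is Lemma 1. By Lemma 4, the map $\Psi(a)\mapsto a$ is a well-defined, $I$-norm contractive $*$-homomorphism $\Psi(L)\to C^*(\mathcal G)$. By Lemma 2 it extends to an $I$-norm contractive $*$-homomorphism on $C_c(\mathfrak G)$. By the definition of $C^*(\mathfrak G)$, it extends further to a $*$-homomorphism $\Phi:C^*(\mathfrak G)\to C^*(\mathcal G)$. The maps $\Phi$ and $\Psi$ are mutually inverse on the dense subalgebras $\Psi(L)$ and $L$, and hence everywhere. ∎

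## 4. Coordinates, and comparison with the original formulation

### Points and arrows

A *prime filter* is a nonempty family $\xi\subseteq\mathcal G^0\setminus\{\emptyset\}$ with two properties: $A\cap B\in\xi$ exactly when both $A$ and $B$ are in $\xi$, and $A\cup B\in\xi$ exactly when at least one is. Call $\xi$ *singular* if it contains no $\{v\}$ with $v$ regular.

For singular $\xi$, let $\chi_\xi:E\to\{0,1\}$ be the indicator function of $\{q_A:A\in\xi\}$. If $\alpha\ne\varepsilon$ and $r(\alpha)\in\xi$, put $\chi_{\alpha\xi}=t_\alpha\chi_\xi$.

**Proposition 5.** *The points of $X$ are exactly the $\chi_x$ with $x\in\mathfrak p^\infty$, the $\chi_\xi$, and the $\chi_{\alpha\xi}$. These points are distinct.*

*Proof.* Let $\chi\in X$. The paths $\alpha\ne\varepsilon$ with $\chi(q_\alpha)=1$ form a chain under the prefix order, closed under taking nonempty prefixes.

If the chain is infinite, it consists of the prefixes of some $x\in\mathfrak p^\infty$. Choose $y_i\in\Omega$ with $\chi_{y_i}\to\chi$. Each prefix of $x$ is eventually a prefix of $y_i$. The value $\chi_y(\beta,B,\beta)$ depends only on the first $|\beta|+1$ letters of $y$, so $\chi=\chi_x$.

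If the chain is empty, then $\chi$ is supported on the $q_A$. Since $\chi$ is nonzero, multiplicative and satisfies (4), the family $\xi=\{A:\chi(q_A)=1\}$ is a singular prime filter, and $\chi=\chi_\xi$. If the chain has a longest element $\alpha$, apply this to $t_\alpha^*\chi$ to get $\chi=\chi_{\alpha\xi}$. This procedure recovers $x$, or $\alpha$ and $\xi$, from the point, which proves distinctness.

Conversely, by invariance it suffices to show that $\chi_\xi\in X$. Take a finite set $F$ of edges, and a finite $\mathcal F\subseteq\mathcal G^0$ that meets $\xi$ and contains $\{s(e)\}$ for every $e\in F$. The set $\bigcap(\mathcal F\cap\xi)$ belongs to $\xi$, while $\bigcup(\mathcal F\setminus\xi)$ does not. So some vertex $v$ lies in the first set but not the second. For $A\in\mathcal F$, we then have $v\in A$ if and only if $A\in\xi$.

We cannot have $\emptyset\ne s^{-1}(v)\subseteq F$, for then $v$ would be regular and $\{v\}\in\mathcal F\cap\xi$. So some $x\in\Omega$ has source $v$ and does not begin in $F$. Now $\chi_x$ agrees with $\chi_\xi$ on each $q_A$ with $A\in\mathcal F$, and on each $(\beta,B,\beta)$ with $\beta$ beginning in $F$. Enlarging $F$ and $\mathcal F$ shows that the nonzero function $\chi_\xi$ is a pointwise limit of such $\chi_x$. Hence it lies in $X$. ∎

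Write the points of $X$ as words $x$, $\xi$ or $\alpha\xi$. Then $(\alpha,A,\beta)$ acts by $\beta z\mapsto\alpha z$, and
$$[(\alpha,A,\beta),\beta z]\longmapsto(\alpha z,\ |\alpha|-|\beta|,\ \beta z)$$
identifies $\mathfrak G$ with a groupoid of triples as in [MM, Theorem 15]. The map is well defined because the type determines $|\alpha|-|\beta|$, and it is multiplicative by (3). For injectivity, suppose a germ of $(\alpha',A',\beta')$ gives the same triple, with $|\beta'|\ge|\beta|$. Then $\alpha'=\alpha\mu$ and $\beta'=\beta\mu$ for a prefix $\mu$ of $z$. The two germs have the same type and the same source, so they are equal by Lemma 2.

### The list of points in [MM]

Assume there are no sinks. In [MM, Proposition 18], the closure $X$ is identified with $X'=\mathfrak p^\infty\cup Y_\infty$. Here $Y_\infty$ consists of the ultrapaths $(\alpha,A)$ for which $A$ is an "ultraset" emitting infinitely many edges.

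The principal filter of such an $A$ is prime by [MM, equation (4)], and it is singular because $A$ emits infinitely many edges. Proposition 5 therefore gives
$$\mathfrak p^\infty\subseteq X'\subseteq X.$$
So whenever $X'$ is closed, as [MM] asserts and uses, it equals $X$ and the Theorem applies to it verbatim.

If instead there is a point $\chi\in X\setminus X'$, choose $q\in E$ with $\chi(q)=1$. Then $X'\cap Z_q$ is a proper dense subset of $Z_q$, so it is not compact. On the reduction to $X'$, the proposed image $1_q$ of $w_q$ thus fails to have compact support. The following example of the omission noticed in [CGW] shows that no other map could serve.

**Example.** Let $G^0=\mathbb N$, with edges $e_n$ such that $s(e_n)=n$ and $r(e_n)=\{m:m>n\}$. Then $\mathcal G^0$ consists of the finite and the cofinite sets. Only singletons have prime principal filters, and each emits one edge. Hence $X'=\mathfrak p^\infty$.

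Every nonempty open subset of $X'$ contains all infinite paths with some prefix $\alpha$. In particular, it contains $\alpha e_ne_{n+1}\cdots$ for all large $n$. These paths converge to $\chi_{\alpha\xi}\notin X'$, where $\xi$ is the cofinite filter. So every compact subset of $X'$ has empty interior, and the reduction to $X'$ carries no nonzero continuous function of compact support. But $C^*(\mathcal G)\ne0$.

### The semigroup in [MM]

Two conventions are needed for [MM, Definition 5] to define an inverse semigroup, and both are built into (3). First, pairs with empty range are identified with zero. Second, the printed rules omit the first case of (3) when $\beta\ne\varepsilon$ and $A,B$ overlap without being nested. Associativity and the printed rules force the value we use:
$$(\alpha,A,\beta)(\beta,B,\lambda)=(\alpha,A,\varepsilon)\,t_\beta^*\,(\beta,B,\lambda)=(\alpha,A,\varepsilon)(\varepsilon,B,\lambda)=(\alpha,A\cap B,\lambda).$$
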